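\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ll}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\hf}{\mathfrak h}
\newcommand{\one}{\mathbf 1}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Thin}{Thin}
\DeclareMathOperator{\Infl}{Infl}
\DeclareMathOperator{\clos}{clos}
\newcommand{\step}[2]{\par\smallskip\noindent\emph{#1: #2.} }

\begin{document}

\title[Sources of a balance law with arbitrary flux]{Eulerian, Lagrangian and broad sources\\ of a balance law with arbitrary flux}
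\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study continuous solutions of $\pt u+\px(f(u))=g$ with bounded source. Alberti, Bianchini and Caravenna proved that one Borel function represents the source both in the distributional (Eulerian) sense and along characteristics, provided $f\in C^2$ and the closure of the set of its inflection points is negligible. We prove, for every $C^1$ flux, that these sources are compatible whenever they exist, that a compatible Lagrangian source always exists, and that a continuous Eulerian source is itself Lagrangian. We then characterize, by an integral test of Wiener type, the fluxes for which every solution is Lipschitz continuous along all characteristics. Finally we weaken the known sufficient condition for the existence of a single source valid on all characteristics, and show that the integral test is necessary but not sufficient for it.
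\end{abstract}
\keywords{Balance laws, characteristics, Lagrangian formulation, kinetic formulation}
\subjclass[2020]{35L60, 35L65, 26A24}
\maketitle

\section{Introduction and main results}

Let $u:\R^2\to\R$ be a continuous solution of the balance law
\begin{equation}\label{EE}
\pt u+\px(f(u))=g,
\end{equation}
where $f\in C^1(\R)$ and $g$ is a bounded Borel function. For smooth $u$ the equation amounts to
\begin{equation}\label{LE}
(u\circ i_\gamma)'=g\circ i_\gamma
\end{equation}
on the integral curves $i_\gamma(t)=(t,\gamma(t))$ of the field $(1,f'(u))$.

For continuous $u$ these curves may split and merge, and the equation has three readings. The \emph{Eulerian} one is \eqref{EE} in distributions. The \emph{Lagrangian} one is \eqref{LE} on an ordered family of characteristics filling the plane. The \emph{Broad} one is \eqref{LE} on all characteristics. The first sees $g$ up to Lebesgue null sets, the other two up to sets negligible along curves, and neither class of null sets contains the other \cite[\S4]{ABC2}. It is therefore not clear that one function can serve as the source in the different readings. When it can, the sources are called compatible.

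The reduction to \eqref{LE} for continuous solutions goes back to Dafermos \cite{Daf}. Compatibility was proved for the quadratic flux by Bigolin, Caravenna and Serra Cassano \cite{BCSC}. For fluxes nonlinear of finite order, $g$ is almost everywhere the pointwise derivative of $u$ along characteristics \cite{Car,CMP}. The most general results known to us are due to Alberti, Bianchini and Caravenna, who assume
\begin{equation}\label{H}
f\in C^2(\R),\qquad \Ll^1(\clos(\Infl(f)))=0.
\end{equation}
Here $\clos(\Infl(f))$ is the set of points that have no neighbourhood on which $f$ is convex or concave. Under \eqref{H}, $u$ is Lipschitz continuous along every characteristic \cite[Theorem 30]{ABC1}, and some Borel function is both an Eulerian and a Broad source \cite[Theorem 3.1]{ABC2}. For one flux violating \eqref{H} they exhibit a solution with no Broad source \cite[Example 6.2]{ABC2}. They leave open whether Eulerian and Lagrangian sources are compatible without \eqref{H} \cite[\S1.2]{ABC1}. They also ask whether a continuous Eulerian source is always a Lagrangian source, which they prove when inflection points are isolated \cite[\S8]{ABC2}.

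We answer both questions, and we determine the exact condition that replaces \eqref{H} in the Lipschitz estimate.
\begin{itemize}
\item[\S\ref{S:comp}] \emph{Compatibility needs no assumption on the flux.} Outside one Lebesgue null set, every derivative of $u$ along a characteristic equals $g$. So the Broad sources, and the Lagrangian sources of any parameterization, include an Eulerian source as soon as they exist.
\item[\S\S\ref{S:lip}--\ref{S:fail}] All solutions are Lipschitz continuous along all characteristics \emph{if and only if} an explicit set $\Thin(f)$ is negligible. This is also equivalent to the existence of a compatible source for every Lagrangian parameterization.
\item[\S\ref{S:broad}] A common Broad and Eulerian source exists if $f'$ is monotone \emph{at} almost every point. Assumption \eqref{H} asks for monotonicity \emph{near} almost every point.
\item[\S\ref{S:ex}] There is a smooth flux for which all solutions are Lipschitz continuous along all characteristics, and yet one of them has no Broad source.
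\item[\S\ref{S:cont}] For every flux, some Lagrangian parameterization has a compatible source. If $g$ is continuous, this source can be taken to be $g$.
\end{itemize}
We do not characterize the fluxes for which every solution has a Broad source. For that property we obtain only the sufficient condition of \S\ref{S:broad} and the necessary condition of \S\ref{S:fail}.

\section{The setting and the statements}

Throughout, $f\in C^1(\R)$ and $a=f'$. A \emph{solution} is a continuous function on $\R^2$ satisfying \eqref{EE} in distributions. Unless otherwise stated, $|g|\le G$ for some $G>0$. We write $|E|=\Ll^1(E)$, and for a bounded interval $J$ we set
\[
m_J=\frac1{|J|}\int_J a,\qquad \ell(J)=\int_J|a-m_J|.
\]

\subsection{The three interpretations}
We use the terminology of \cite{ABC2}. A \emph{characteristic} is a $C^1$ solution of $\dot\gamma=a(u\circ i_\gamma)$ on an interval. A \emph{Lagrangian parameterization} is a continuous $\chi:\R^2\to\R$ such that each $\chi(\cdot,y)$ is a characteristic and each $\chi(t,\cdot)$ is nondecreasing and onto.

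A bounded Borel function $\hf$ is a \emph{source along} $\gamma$ if $u\circ i_\gamma$ is a primitive of $\hf\circ i_\gamma$. It is a \emph{Lagrangian source} for $\chi$ if it is a source along every $\chi(\cdot,y)$, a \emph{Broad source} if it is a source along every characteristic, and an \emph{Eulerian source} if $\hf=g$ almost everywhere. The solution is \emph{Broad} if it is $G$-Lipschitz along every characteristic.

The proof of \cite[Lemma 3.4]{ABC2} gives the following.

\begin{lemma}\label{L:param}
Let $\Gamma$ be a class of characteristics defined on $\R$ which covers the plane and is closed under maxima, minima and locally uniform limits. Then each $\bar\gamma\in\Gamma$ belongs to a Lagrangian parameterization made of curves of $\Gamma$.
\end{lemma}

\begin{proof}
Starting from $\bar\gamma$, add curves through the points $(t_j,x_j)$ of a dense sequence, truncating each between its neighbours among the curves already chosen. The closure of this family is totally ordered. By the Arzel\`a--Ascoli theorem it has compact order intervals and covers the plane. By density it has a third element between any two, and no extreme element. Thus $\gamma\mapsto\sum_j2^{-j}\tanh\gamma(t_j)$ maps it increasingly and homeomorphically onto an open interval. The inverse map gives $\chi$.
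\end{proof}

\subsection{Identification of the sources}
We denote the four Dini derivatives by $D_\pm$ and $D^\pm$.

\begin{theorem}\label{T:point}
Let $u$ be a solution, with $g$ only locally integrable. There is an $\Ll^2$-negligible Borel set $N$ with the following property. Let $P=(t_0,x_0)\notin N$, and let $\gamma$ be continuous near $t_0$, with $\gamma(t_0)=x_0$ and $\dot\gamma(t_0)=a(u(P))$. Then $v=u\circ i_\gamma$ satisfies
\[
D_+v(t_0)\le g(P)\le D^+v(t_0),\qquad D_-v(t_0)\le g(P)\le D^-v(t_0).
\]
\end{theorem}

Dini derivatives cannot be avoided: even for convex $f$, differentiability along characteristics may fail on a set of positive measure \cite[\S5]{ABC2}.

\begin{theorem}\label{T:comp}
Let $f\in C^1(\R)$ be arbitrary and let $u$ be a solution.
\begin{enumerate}
\item If $\hf$ is a source along every characteristic of some family, then so is the Eulerian source $g\one_{\R^2\setminus N}+\hf\one_N$. In particular, if there is a Broad source, there is one which is also Eulerian.
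\item Every Lagrangian parameterization along whose curves $u$ is $G$-Lipschitz has a Lagrangian source which is also Eulerian.
\item Such a parameterization exists. If $g$ is continuous, it can be chosen so that $g$ is a Lagrangian source for it.
\end{enumerate}
\end{theorem}

\subsection{Conditions on the flux}
Let $\A$ be the union of the nondegenerate closed intervals on which $f$ is affine.

\begin{definition}
For $z\in\R$ and $h>0$, let $J^\pm_h(z)$ be the connected component containing $z$ of the set $\{w\in(z-1,z+1):\pm(a(w)-a(z))<h\}$. Set
\[
\omega^\pm(z,h)=\frac1{|J_h^\pm(z)|}\int_{J_h^\pm(z)}|a(w)-a(z)|\,dw,
\qquad
W^\pm(z)=\int_0^1\frac{\omega^\pm(z,h)}{h^2}\,dh.
\]
A point $z\notin\A$ is \emph{thin} if $W^+(z)<\infty$ or $W^-(z)<\infty$. The Borel set of thin points is denoted by $\Thin(f)$.
\end{definition}

We say that $a$ is \emph{monotone at} $z$ if $(a(w)-a(z))(w-z)$ does not take both signs for $w$ near $z$.

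\begin{remark}\label{R:shrink}
If $z\notin\A$ and $W^+(z)<\infty$, then $J_h^+(z)$ shrinks to $\{z\}$ as $h\downarrow0$. Indeed, with $I=\bigcap_hJ_h^+(z)$ we have $2\omega^+(z,h)\ge\int_I|a-a(z)|$, so $a$ is constant on $I$. The same holds for $W^-$. If $a$ is monotone at $z$, each of $J_h^+(z)$, $J_h^-(z)$ contains a fixed one-sided neighbourhood of $z$, so $z$ is not thin.
\end{remark}

\begin{theorem}\label{T:sharp}
For $f\in C^1(\R)$ the following are equivalent.
\begin{enumerate}
\item[(a)] $|\Thin(f)|=0$.
\item[(b)] Every solution is Broad.
\item[(c)] For every solution, every Lagrangian parameterization has a Lagrangian source which is also Eulerian.
\end{enumerate}
If \emph{(a)} fails, some bounded solution is not absolutely continuous along one of its characteristics.
\end{theorem}

\begin{theorem}\label{T:broad}
If $f'$ is monotone at almost every point, every solution has a source which is both Broad and Eulerian.
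\end{theorem}

\subsection{Examples and counterexamples}

\begin{example}
The assumption of Theorem \ref{T:broad} is strictly weaker than \eqref{H}, even for smooth fluxes. Let $S$ be a Cantor set of positive measure with gaps $(p_j,q_j)$. Let $\Theta:\R\to[0,1]$ be smooth and piecewise monotone but not monotone, with $\Theta=0$ on $(-\infty,0]$ and $\Theta=1$ on $[1,\infty)$. For $\eps_j>0$ small enough,
\[
a(w)=\sum_j\eps_j\,\Theta\Big(\frac{w-p_j}{q_j-p_j}\Big)
\]
is smooth. It is monotone at all but countably many points, while $\clos(\Infl(f))\supset S$.
\end{example}

\begin{example}
As in \cite[Example 6.2]{ABC2}, let $a\ge0$ vanish exactly on a Cantor set $S\subset(0,1)$ of positive measure. Let $I_h(z)$ be the component of $(0,1)\cap\{a<h\}$ containing $z\in S$; it equals $J_h^+(z)$ for small $h$. Then
\[
\int_S\int_0^1\frac1{|I_h(z)|}\int_{I_h(z)}a\,dw\,\frac{dh}{h^2}\,dz
\le\int_0^1\int_{(0,1)\cap\{a<h\}}a\,dw\,\frac{dh}{h^2}\le1,
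\]
so almost every point of $S$ is thin.
\end{example}

By Theorem \ref{T:sharp}, condition (a) is necessary for the conclusion of Theorem \ref{T:broad}. It is not sufficient.

\begin{theorem}\label{T:ex}
There are $f\in C^\infty(\R)$ with $|\Thin(f)|=0$ and a solution which has no Broad source.
\end{theorem}

In \cite{ABC1} Broad solutions are defined by the existence of a Broad source. Theorem \ref{T:ex} shows that in general this is stronger than the definition of \cite{ABC2} used here.

\section{Compatibility of the sources for every flux}\label{S:comp}

We work with the hypograph of $u$. Set $\xi(t,x,w)=\one_{\{w<u(t,x)\}}$ and $\iota(P)=(P,u(P))$.

\begin{lemma}\label{L:kin}
If $u$ is a solution with $g\in L^1_{\rm loc}$, then in $\mathcal D'(\R^3)$
\[
\pt\xi+\px(a(w)\xi)=\iota_\sharp(g\Ll^2),\qquad\partial_w\xi=-\iota_\sharp\Ll^2.
\]
\end{lemma}

This is the kinetic formulation \cite{LPT} without entropy production, as used in \cite{ACCM}. For $f\in C^2$ and bounded $g$ it restates \cite[Lemma 42]{ABC1}. A proof in our setting is given in \S\ref{S:aux}.

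For $k\ne0$ consider the $C^1$ diffeomorphism with unit Jacobian
\[
\Phi_k(t,y,z)=\big(t,\ y+f(z+kt)/k,\ z+kt\big).
\]
It maps the lines parallel to the $t$-axis onto the integral curves of $(1,a(w),k)$. Put $\xi_k=\xi\circ\Phi_k$ and $\Pi_k=\Phi_k^{-1}\circ\iota$. The map $\Pi_k$ is injective and proper, and Lemma \ref{L:kin} gives
\begin{equation}\label{E:straight}
\pt\xi_k=(\Pi_k)_\sharp\big((g-k)\Ll^2\big).
\end{equation}

The idea of the next proof is that a wrong derivative along $\gamma$ forces the time at which these curves cross the graph of $u$ to have an infinite one-sided derivative in $y$. By a classical fact of Denjoy--Young--Saks type \cite[Chapter IX]{Saks}, this happens only on a null set.

\begin{proof}[Proof of Theorem \ref{T:point}]
The changes $(u,f)\to(-u,-f(-\,\cdot))$ and $(t,x)\to(-t,-x)$ permute the four inequalities. It is thus enough to fix a rational $k\neq0$ and to prove that, for almost every $P\in\{g>k\}$, every $\gamma$ as in the statement satisfies $D^+v(t_0)\ge k$.

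\step{1}{Crossing times}
By \eqref{E:straight} and slicing \cite[Theorems 3.103 and 3.107]{AFP}, for almost every $(y,z)$ the $\{0,1\}$-valued function $\xi_k(\cdot,y,z)$ is in $BV_{\rm loc}$. Moreover, the positive part of $\pt\xi_k$ is the integral in $dy\,dz$ of the counting measures of the upward jumps of these functions. Since $\Pi_k$ is injective, this positive part equals $(\Pi_k)_\sharp((g-k)^+\Ll^2)$.

For rational $p<q$ set $\tau(y,z)=q-\int_p^q\xi_k(t,y,z)\,dt$. Let $Y_{p,q}$ be the Borel set of $(y,z)$ such that
\begin{equation}\label{E:cross}
p<\tau(y,z)<q,\qquad \xi_k(\cdot,y,z)=\one_{(\tau(y,z),q)}\quad\text{a.e. in }(p,q).
\end{equation}
Every upward jump is of this form for some $p,q$. By Lusin's theorem, $Y_{p,q}$ is, up to a null set, a countable union of compact sets $Y$ on which $\tau$ is continuous.

\step{2}{Steep points}
Call $(y,z)\in Y$ \emph{steep} if, for $y'\downarrow y$ or for $y'\uparrow y$,
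\[
\frac{\tau(y',z)-\tau(y,z)}{|y'-y|}\to+\infty,\qquad(y',z)\in Y.
\]
We include the case in which there are no such $y'$ near $y$ on that side. Steep points form a Borel set, and we claim that it is negligible.

Fix $z$. Let $Y_j$ be the set of $y$ that are steep from the right and for which the quotient is positive whenever $y<y'<y+1/j$. On the intersection of $Y_j$ with an interval shorter than $1/j$, the function $\tau(\cdot,z)$ is bounded and increasing. It thus extends to a monotone function, which has a finite derivative almost everywhere. All but countably many points of $Y_j$ are limits from the right of points of $Y_j$, and there a finite derivative is impossible. So $|Y_j|=0$. The left side is analogous, and Fubini's theorem gives the claim.

\step{3}{Conclusion}
By the previous steps, for almost every $P\in\{g>k\}$ there are $p,q,Y$ such that $\Pi_k(P)=(t_0,y_0,z_0)$, the point $(y_0,z_0)\in Y$ is not steep, and $t_0=\tau(y_0,z_0)$. Given $\gamma$, set
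\[
y(t)=\gamma(t)-f(z_0+kt)/k.
\]
As $z_0+kt_0=u(P)$, we have $y(t_0)=y_0$ and $\dot y(t_0)=0$.

Suppose $D^+v(t_0)<k$. Then $v(t)<z_0+kt$ on some interval $(t_0,t_1]$ with $t_1<q$. For such $t$, the function $\xi_k$ vanishes in a neighbourhood of $(t,y(t),z_0)$, because $u$ is continuous. By \eqref{E:cross},
\[
\tau(y(t),z_0)\ge t\qquad\text{whenever }t\in(t_0,t_1]\text{ and }(y(t),z_0)\in Y.
\]
In particular $y(t)\ne y_0$ on $(t_0,t_1]$. Hence every $y'$ strictly between $y_0$ and $y(t_1)$ equals $y(t)$ for some $t\in(t_0,t_1)$, and $t\to t_0$ as $y'\to y_0$. If $(y',z_0)\in Y$, then
\[
\frac{\tau(y',z_0)-\tau(y_0,z_0)}{|y'-y_0|}\ge\frac{t-t_0}{|y(t)-y_0|}\to+\infty.
\]
So $(y_0,z_0)$ is steep, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:comp}, parts (1) and (2)]
Let $\hf$ be a source along $\gamma$. For almost every $t$, the function $u\circ i_\gamma$ has derivative $\hf(i_\gamma(t))$. If moreover $i_\gamma(t)\notin N$, this derivative is $g(i_\gamma(t))$ by Theorem \ref{T:point}. This proves (1).

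For (2) it is now enough to find any Lagrangian source; compare \cite{ABC1}. Set $U(t,y)=u(t,\chi(t,y))$ and enumerate the rationals. Let $\eta(t,x)$ be the first rational in the interval $\{y:\chi(t,y)=x\}$, or the only point of this interval if it contains no rational. Then
\[
\hf(t,x)=\limsup_{n\to\infty}n\big[U(t+1/n,\eta(t,x))-U(t,\eta(t,x))\big]
\]
is bounded and Borel. Fix $y$. At each time, $\eta(t,\chi(t,y))$ is either $y$ or a rational $r$ with $U(t,r)=U(t,y)$. Two Lipschitz functions have the same derivative almost everywhere on the set where they agree. So $\hf$ is a source along $\chi(\cdot,y)$.
\end{proof}

Part (3) is proved in \S\ref{S:cont}.

\section{Lipschitz continuity along characteristics when thin points are negligible}\label{S:lip}

We prove (a)$\Rightarrow$(b) in Theorem \ref{T:sharp}, by contraposition. After a dilation of $(t,x)$ we may take $G=1$. For a bounded interval $I$ define
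\[
Z(I)=\Big\{\int_I\theta(w)\,(1,a(w))\,dw\ :\ \theta\text{ measurable},\ |\theta|\le1\Big\}.
\]
This set is compact, convex and symmetric, and
\begin{equation}\label{E:support}
\max_{(\tau,\zeta)\in Z(I)}\tau=|I|,\qquad\max_{(\tau,\zeta)\in Z(I)}(\zeta-c\tau)=\int_I|a-c|\quad(c\in\R).
\end{equation}
The first lemma compares two points by moving with the speeds of all the intermediate levels. A similar use of finitely many levels appears in \cite{Mar,ACCM}.

\begin{lemma}\label{L:two}
Let $P'-P=(\tau,\zeta)$ and $u(P')-u(P)>|\tau|$, and set $I=(u(P),u(P'))$. Then $\zeta\ne m_I\tau$. If $\zeta>m_I\tau$, there is $c\in\R$ with $\zeta-c\tau\ge\int_I|a-c|$.
\end{lemma}

\begin{proof}
For smooth $\theta$ with $|\theta|\le1$ set
\begin{equation}\label{E:Psi}
\Psi(P,w)=\Big(P+\int_0^w\theta\,(1,a),\ w\Big).
\end{equation}
By Lemma \ref{L:kin}, $\partial_w(\xi\circ\Psi)$ is the image under $\Psi^{-1}\circ\iota$ of $(\theta(u)g-1)\Ll^2\le0$. Hence no curve $w\mapsto\Psi(P,w)$ goes from the open set $\{w>u\}$ to the open set $\{w<u\}$, since nearby curves would do the same. Approximating measurable $\theta$ by smooth ones, we get $P'-P\notin Z(I')$ for every $I'\Subset I$.

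If $a$ is constant on $I$, this gives $\zeta\neq m_I\tau$, and we take $c=m_I$. Otherwise the origin is interior to $Z(I)$, and so is $(\tau,m_I\tau)=\frac\tau{|I|}\int_I(1,a)$. The union of the sets $Z(I')$ is convex and dense in $Z(I)$, so $(\tau,\zeta)$ is not interior to $Z(I)$. Thus $\zeta\ne m_I\tau$. If $\zeta>m_I\tau$, there is a boundary point $(\tau,\zeta')$ with $m_I\tau<\zeta'\le\zeta$. A supporting line at this point has a finite slope $c$ and lies above $Z(I)$. Now use \eqref{E:support}.
\end{proof}

\begin{lemma}\label{L:measure}
Suppose $u$ is not $1$-Lipschitz along some characteristic. Then, possibly after replacing $a$ by $-a$, there are a compact set $S\subset\R\setminus\A$ with $|S|>0$, a finite measure $\mu\ge0$ with $\mu(S)=0$, and $\delta>0$ such that
\begin{equation}\label{E:M}
\mu(J)\le\frac{|J|}4,\qquad\ell(J)\le\int_J(a-m_J)^+\,d\mu
\end{equation}
for every open interval $J$ which meets $S$ and has $|J|<\delta$.
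\end{lemma}

\begin{proof}
Let $\gamma$ be the characteristic and $v=u\circ i_\gamma$. Call a pair $s<t$ \emph{fast} if $v(t)-v(s)>t-s$.

\step{1}{A set of levels crossed quickly}
Possibly after the reflection $(t,x)\to(-t,-x)$, we find $t_0<t_1$, $\vartheta\in(0,1)$ and a Borel set $S_0\subset J_0=(v(t_0),v(t_1))$ with $|S_0|>0$ such that:
\begin{enumerate}
\item[(i)] the pairs $(t_0,t)$ for $t\in(t_0,t_1]$, and $(s,t_1)$ for $s\in[t_0,t_1)$, are fast;
\item[(ii)] each $z\in S_0$ equals $v(t')=v(t'')$ for some $t',t''\in(t_0,t_1)$ such that the pairs $(s,t')$ for $s\in[t_0,t')$, and $(t'',t)$ for $t\in(t'',t_1]$, are fast;
\item[(iii)] the measure $\nu=v_\sharp(\Ll^1\llcorner[t_0,t_1])$ satisfies $\nu\llcorner S_0\le\vartheta\Ll^1$.
\end{enumerate}

Suppose first that $v$ is not $4$-Lipschitz. After the reflection, $\phi(t)=v(t)-t$ grows on some interval by more than three times its length. Pass to a subinterval $[t_0,t_1]$ with the same endpoint values of $\phi$ and with $\phi(t_0)<\phi<\phi(t_1)$ inside. Then (i) holds and $t_1-t_0<|J_0|/4$. For $\phi(t_0)<r<\phi(t_1)$ let $t'(r)$ and $t''(r)$ be the first and last times in $[t_0,t_1]$ at which $\phi=r$. The maps $r\mapsto r+t'(r)$ and $r\mapsto r+t''(r)$ are increasing and expand distances. So each has an image of measure larger than $\frac34|J_0|$, and (ii) holds on a set of measure larger than $|J_0|/2$. The density of $\nu$ exceeds $1/2$ on a set of measure less than $|J_0|/2$. Removing that set, and a null set carrying the singular part of $\nu$, gives (iii) with $\vartheta=1/2$.

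If $v$ is Lipschitz, we may assume $v'>1$ on a set of positive measure. By a countable decomposition we find $\vartheta<1$ and a compact set $K$ of positive measure, with extreme points $t_0<t_1$, such that $(v(t)-v(s))/(t-s)\ge1/\vartheta$ for all $s\in K$ and $t\in[t_0,t_1]\setminus\{s\}$. Take $S_0=v(K\cap(t_0,t_1))$.

\step{2}{The sign is constant}
For a fast pair, $\gamma(t)-\gamma(s)-m_{(v(s),v(t))}(t-s)$ is nonzero by Lemma \ref{L:two}. By (ii) it follows that $a$ is not constant near any point of $S_0$. Removing a countable set, we get $S_0\cap\A=\emptyset$.

This quantity is continuous in $(s,t)$, and the pairs listed in (i) and (ii) form a connected set. So it has one sign on all of them. The change $(x,f)\to(-x,-f)$ lets us assume that the sign is positive.

Let $I\subset J_0$ be an open interval with an endpoint $z\in S_0$. If $I=(p,z)$, take $t=t'$ and let $s$ be the last time before $t'$ at which $v=p$. If $I=(z,q)$, take $s=t''$ and let $t$ be the first later time at which $v=q$. In both cases $v\in I$ on $(s,t)$, and Lemma \ref{L:two} gives $c$ with
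\[
\int_I|a-c|\le\int_s^t(a(v)-c)\le\int_I(a-c)^+d\nu.
\]
By (iii), the measure $\nu'=(1-\vartheta)^{-1}\nu\llcorner(\R\setminus S_0)$ then satisfies
\begin{equation}\label{E:onesided}
\int_I|a-c|\le\int_I(a-c)^+d\nu'.
\end{equation}

\step{3}{General intervals}
At almost every point of $S_0$, the set $S_0$ has density one and $\nu'$ has density zero. By Egorov's theorem there are a compact $S\subset S_0$ with $|S|>0$ and $\delta>0$ such that every $J$ as in the statement satisfies
\[
J\subset J_0,\qquad|J\cap S_0|>\tfrac23|J|,\qquad\nu'(J)\le|J|/64.
\]
Write $J=(p,q)$, and pick $z_1\in S_0$ in its right third and $z_2\in S_0$ in its left third. Let $c_1,c_2$ be given by \eqref{E:onesided} for $I_1=(p,z_1)$ and $I_2=(z_2,q)$, and put $E=\sum_i\int_{I_i}|a-c_i|$. The overlap of $I_1$ and $I_2$ gives $|c_1-c_2|\,|J|\le3E$. Hence
\[
\int_J|a-c_i|\le2E,\qquad|m_J-c_i|\le2E/|J|,\qquad\ell(J)\le4E.
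\]
By \eqref{E:onesided},
\[
E\le2\int_J(a-m_J)^+d\nu'+4E\,\frac{\nu'(J)}{|J|},\qquad\text{so}\qquad E\le4\int_J(a-m_J)^+d\nu'.
\]
Take $\mu=16\nu'$.
\end{proof}

Replacing $a$ by $-a$ exchanges $W^+$ and $W^-$. So the next lemma, a stopping time argument, completes the proof of (a)$\Rightarrow$(b).

\begin{lemma}
If $S,\mu,\delta$ are as in Lemma \ref{L:measure}, then $W^+<\infty$ on a subset of $S$ of positive measure.
\end{lemma}

\begin{proof}
\step{1}{A tree of intervals}
By the density theorem there is an open interval $J_0$ with $|J_0|<\min\{\delta,1\}$ and $68\,\mu(J_0)<|S\cap J_0|$. Choose $H>0$ with $a\le m_{J_0}+H$ on $J_0$. The root of the tree is $J_0$, of generation $0$. For a node $J$ of generation $n$ set
\[
H_J=2^{-n}H,\qquad c_J=m_J+H_J/4.
\]
The children of $J$ are the components $I$ of $J\cap\{a<c_J\}$ which meet $S$ and satisfy $|m_I-m_J|\le H_J/16$. Nodes of different generations are regarded as distinct. We write $I\preceq J$ if $I$ is $J$ or a descendant of $J$. For a child $I$ of $J$,
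\begin{equation}\label{E:child}
a\le m_I+H_I\ \text{ on }I,\qquad0<c_J-c_I\le H_I.
\end{equation}
Let $\widehat J$ be $J$ minus its children. A point of $S\cap\widehat J$ either has $a-m_J\ge H_J/4$, or lies in a component on which the mean of $|a-m_J|$ exceeds $H_J/16$. Therefore
\begin{equation}\label{E:loss}
|S\cap\widehat J|\le16\,\ell(J)/H_J.
\end{equation}

\step{2}{A packing estimate}
Call $J$ \emph{light} if $\sum_{I\succeq J}\mu(\widehat I)/|I|\le1/4$. The root is light. We claim that
\begin{equation}\label{E:pack}
\sum_{J\text{ light}}\ell(J)/H_J\le4\mu(J_0).
\end{equation}
Let $\mathcal T$ consist of the light nodes up to a fixed generation, and $\mathcal T'$ of their children that are not in $\mathcal T$. The sets $\widehat I$, $I\in\mathcal T$, and the intervals $I\in\mathcal T'$ partition $J_0$. Let $\mu_I$ be the $\mu$-measure of the piece associated with $I$. The sums over $I$ below run over $\mathcal T\cup\mathcal T'$.

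By lightness and the first inequality in \eqref{E:M}, $\sum_{I\ni w}\mu_I/|I|\le1/2$ for every $w$. For $J\in\mathcal T$, \eqref{E:M} and \eqref{E:child} give
\begin{align*}
\ell(J)&\le\sum_{I\preceq J}\mu_I\big(H_I+|m_I-m_J|\big)\\
&\le\sum_{I\preceq J}\mu_IH_I+\sum_{I\preceq J}\frac{\mu_I}{|I|}\int_I|a-m_J|
\le\sum_{I\preceq J}\mu_IH_I+\frac{\ell(J)}2.
\end{align*}
Absorb the last term, divide by $H_J$ and sum over $J\in\mathcal T$. Since $\sum_{J\succeq I}H_I/H_J\le2$, we obtain \eqref{E:pack}.

\step{3}{Surviving points}
Let $S'$ be the set of points of $S$ that lie in a light node of every generation. The function $B=\sum_I\one_I\,\mu(\widehat I)/|I|$, summed over all nodes, has integral at most $\mu(J_0)$. A point of $S\cap J_0\setminus S'$ either has $B>1/4$ or lies in $\widehat J$ for a light $J$. By \eqref{E:loss} and \eqref{E:pack} these points have measure at most $(4+64)\mu(J_0)$. Hence $|S'|>0$.

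Let $z\in S'$, and let $J_n$ be the node of generation $n$ containing $z$. By \eqref{E:M}, $\ell(J_n)\le H_{J_n}\mu(J_0)\to0$, so $a$ is constant on $\bigcap_nJ_n$. As $z\notin\A$, the intervals $J_n$ shrink to $z$. Therefore $m_{J_n}\to a(z)$, and
\[
|a(z)-m_{J_n}|\le H_{J_n}/8,\qquad c_{J_n}-a(z)\ge H_{J_n}/8,\qquad c_{J_n}\downarrow a(z).
\]

\step{4}{Conclusion}
Let $I(z,c)$ be the component of $J_0\cap\{a<c\}$ containing $z$, and let $\omega(z,c)$ be the mean of $|a-a(z)|$ on it. Let $J$ be a node with parent $J'$, and $c_J<c\le c_{J'}$. For $z\in S'\cap J$ we have $I(z,c)\subset J$. From $|a-a(z)|\le|a-m_J|+|a(z)-m_J|$ we get $\int_{S'\cap J}\omega(z,c)\,dz\le2\ell(J)$. Using \eqref{E:child} and Step 3,
\[
\int_{S'}\int_{a(z)}^{c_{J_0}}\frac{\omega(z,c)}{(c-a(z))^2}\,dc\,dz
\le\sum_{J\text{ light}}H_J\cdot\frac{64}{H_J^2}\cdot2\ell(J)<\infty.
\]
For $z\in S'$ and small $h$ one has $I(z,a(z)+h)=J_h^+(z)$. So $W^+<\infty$ almost everywhere on $S'$.
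\end{proof}

\section{Failure of absolute continuity when thin points are not negligible}\label{S:fail}

Suppose $|\Thin(f)|>0$. After the change $(x,f)\to(-x,-f)$, if needed, $W^+<\infty$ on a subset of $\R\setminus\A$ of positive measure. We first construct a curve, and the values of $u$ on it, by prescribing the time spent at each level. No time is spent on a set $S$ of positive measure, and the curve pauses at selected levels where $a$ is large. We then extend $u$ to the plane by a formula of McShane type.

\step{1}{Choice of the levels}
For $\beta\in[0,1]$ and $n\ge1$ set $L_n=\beta+4^{-n}\Z$ and
\[
\Sigma_n(z)=4^n\sum\big\{\omega^+(z,c-a(z))\ :\ c\in L_n,\ 4^{-n}\le c-a(z)\le4^{1-n}\big\}.
\]
Then $\int_0^1\Sigma_n(z)\,d\beta=16^n\int_{4^{-n}}^{4^{1-n}}\omega^+(z,h)\,dh$, and the sum over $n$ is at most $16W^+(z)$. Fix $\beta$ such that $W^+$ and $\sum_n\Sigma_n$ are finite on a subset of $\R\setminus\A$ of positive measure.

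By Remark \ref{R:shrink} and a countable decomposition, we find $n_0$, a level $c_0\in L_{n_0}$, a component $J_0=(w_0,w_1)$ of $\{a<c_0\}$ with $|J_0|<1$, and a compact $S\subset J_0$ with $|S|>0$, such that for all $z\in S$
\[
\sum_{n\ge n_0}\Sigma_n(z)\le\frac1{40},\qquad4^{-n_0}\le c_0-a(z)\le4^{1-n_0},\qquad\bigcap_hJ_h^+(z)=\{z\}.
\]

\step{2}{The tree}
We define a new tree with root $J_0$, of generation $n_0$. A node is \emph{active} if it meets $S$, and only active nodes have children. For an active node $J$ of generation $n$, choose $c_J\in L_{n+1}$ with
\[
2\cdot4^{-n-1}\le H_J:=c_J-m_J<3\cdot4^{-n-1}.
\]
The children of $J$ are all the components of $J\cap\{a<c_J\}$, and $\widehat J$ is $J$ minus its children.

We check by induction that $J$ is a component of $\{a<c\}$ for some $c\in L_n$ with $4^{-n}\le c-a(z)\le4^{1-n}$ for all $z\in S\cap J$. If so, then
\[
|m_J-a(z)|\le\omega^+(z,c-a(z))\le4^{-n}\Sigma_n(z)\le4^{-n}/40.
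\]
Hence $4^{-n-1}<c_J-a(z)<4^{-n}$ and $c_J<c$, which gives the induction step. It also shows that the children are compactly contained in $J$ and cover $S\cap J$. Moreover $\ell(J)/|J|\le2\cdot4^{-n}\Sigma_n(z)$, so $\alpha_J:=\ell(J)/(|J|H_J)\le4\Sigma_n(z)$. Every finite chain of active nodes has a point of $S$ in common. Therefore
\begin{equation}\label{E:alpha}
\sum_{J\ni w,\ J\text{ active}}\alpha_J\le\frac1{10}\qquad\text{for all }w.
\end{equation}
By compactness, every infinite chain of nodes shrinks to a point of $S$. So $S$ is exactly the set of points lying in infinitely many nodes. It contains no endpoint of a node, and it has empty interior.

\step{3}{The time spent at each level}
For a child $I=(p,q)$ of $J$ set $e_I=\int_I|a-m_J|>0$. Define
\[
\nu=2\Ll^1\llcorner(J_0\setminus S)+\sum_{J\text{ active}}\ \sum_{I=(p,q)\text{ child of }J}\frac{5e_I}{H_J}(\delta_p+\delta_q).
\]
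The atoms created by $J$ lie in $J\cap\{a=c_J\}$ and have total mass at most $10\alpha_J|J|$. So $\nu$ is finite by \eqref{E:alpha}. It charges every subinterval of $J_0$, and $\nu(S)=0$.

The atoms inside a child $I$ of $J$ are created by active nodes $J'\preceq I$, and $c_{J'}>m_{J'}$. Since $|J'|(m_J-m_{J'})^+\le\int_{J'}|a-m_J|$, \eqref{E:alpha} gives
\begin{equation}\label{E:feedback}
\int_I(m_J-a)^+d\nu\le2e_I+\sum_{J'\preceq I}10\alpha_{J'}\int_{J'}|a-m_J|\le3e_I.
\end{equation}

Let $v:\R\to[w_0,w_1]$ be the continuous nondecreasing function which is constant on each side of $[0,\nu(J_0)]$ and maps Lebesgue measure on that interval to $\nu$. It sends the null set $v^{-1}(S)$ onto $S$, so it is not absolutely continuous. Set $\gamma(t)=\int_0^ta(v)$.

For $w\in J_0\setminus S$, let $b(w)>0$ be the minimum of the finitely many numbers $H_J$ and $e_I/|I|$, where $J\ni w$ is active and $I\ni w$ is a node other than the root. Set $b=0$ elsewhere.

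\step{4}{A two-point inequality}
Let $s<t$ with $Q=(v(s),v(t))\ne\emptyset$. We claim that either $t-s\ge|Q|$, or for some $c$
\begin{equation}\label{E:twopoint}
\gamma(t)-\gamma(s)-c(t-s)\ge\int_Q\big(|a-c|+b\big).
\end{equation}
Let $J$ be the last node containing $Q$. If $J$ is not active, then $t-s\ge\nu(Q)\ge2|Q|$.

Suppose $J$ is active. Every child of $J$ that meets $Q$ has an endpoint in $Q$. The measure $\tilde\nu=v_\sharp(\Ll^1\llcorner[s,t])$ is concentrated on $\overline Q$, equals $\nu$ on $Q$, and is at most $\nu$ on $J_0$. On $\overline J$ outside the children we have $a-m_J\ge H_J$. By \eqref{E:feedback},
\[
\int(a-m_J)\,d\tilde\nu\ge2\int_{Q\cap\widehat J}(a-m_J)+\sum_{I\cap Q\ne\emptyset}(5e_I-3e_I)\ge\int_Q\big(|a-m_J|+b\big),
\]
where $I$ runs over the children of $J$. This is \eqref{E:twopoint} with $c=m_J$.

\step{5}{Extension to the plane}
For $p\le q$ set
\[
Z^*(p,q)=Z([p,q])+\{0\}\times\Big(-\infty,\int_p^qb\Big].
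\]
If $w_0\le p<q\le w_1$, this is a neighbourhood of the origin, because $\int_p^qb>0$ and $Z([p,q])$ contains a nonvertical segment centred at the origin. For $w_0\le w<w_1$ define
\[
E_w=\bigcup_{s\,:\,v(s)\le w}\big(i_\gamma(s)+Z^*(v(s),w)\big).
\]
Set $E_w=\emptyset$ for $w<w_0$ and $E_w=\R^2$ for $w\ge w_1$. Then
\begin{equation}\label{E:nest}
E_w+Z^*(w,w')\subset E_{w'}\qquad\text{for }w<w'.
\end{equation}
So the closure of $E_w$ lies in the interior of $E_{w'}$, and $u(P)=\inf\{w:P\in E_w\}$ is continuous, with values in $[w_0,w_1]$.

By \eqref{E:nest}, $\xi\circ\Psi$ is nonincreasing in $w$ for the maps \eqref{E:Psi} with $\theta\equiv\pm1$. That is,
\[
\partial_w\xi\pm\big(\pt\xi+\px(a\xi)\big)\le0.
\]
Test with $\varphi(t,x)\eta(w)\ge0$, where $\eta=1$ on $[w_0,w_1]$. We get $\pm(\pt u+\px(f(u)))\le1$. So $u$ is a solution with $G=1$.

Clearly $u(i_\gamma(t))\le v(t)$. Suppose $i_\gamma(t)\in E_w$ for some $w<v(t)$. Then $i_\gamma(t)-i_\gamma(s)\in Z^*(v(s),w)$ for some $s<t$. By \eqref{E:support}, $t-s\le w-v(s)<|Q|$, and for every $c$
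\[
\gamma(t)-\gamma(s)-c(t-s)\le\int_{v(s)}^w\big(|a-c|+b\big)<\int_Q\big(|a-c|+b\big).
\]
This contradicts Step 4. Hence $u\circ i_\gamma=v$, and $\gamma$ is a characteristic along which $u$ is not absolutely continuous.

\begin{proof}[Proof of Theorem \ref{T:sharp}]
We proved (a)$\Rightarrow$(b) in \S\ref{S:lip}, and (b)$\Rightarrow$(c) is Theorem \ref{T:comp}(2). If (a) fails, take $u$ and $\gamma$ as above. Since $u$ is bounded, Lemma \ref{L:param} applies to the class of all characteristics defined on $\R$. It gives a parameterization containing $\gamma$, which has no Lagrangian source.
\end{proof}

\section{Existence of Broad sources}\label{S:broad}

We adapt the comparison of tangent characteristics used in \cite{BCSC,ABC1}.

\begin{proof}[Proof of Theorem \ref{T:broad}]
By Theorem \ref{T:comp}(1) it is enough to find a Broad source. By Remark \ref{R:shrink} and Theorem \ref{T:sharp}, $u$ is $G$-Lipschitz along all characteristics.

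Let $A_{k,j}$ be the set of points $P=(s,x)$ lying on a characteristic $\tilde\gamma$ such that
\begin{equation}\label{E:quot}
\frac{u(i_{\tilde\gamma}(t))-u(P)}{t-s}\le k\qquad\text{for }0<|t-s|\le1/j.
\end{equation}
It is closed by the Arzel\`a--Ascoli theorem. So $\underline\hf(P)=\inf\{k\in\mathbb Q:P\in\bigcup_jA_{k,j}\}$ is a Borel function with values in $[-G,G]$. Define $\overline\hf$ in the same way, with the reverse inequality and a supremum. We show that
\[
\hf=\max\{\underline\hf,0\}+\min\{\overline\hf,0\}
\]
is a Broad source.

Fix a characteristic $\gamma$ and let $v=u\circ i_\gamma$. Where $v'$ exists, $\underline\hf\circ i_\gamma\le v'\le\overline\hf\circ i_\gamma$. In particular $\hf\circ i_\gamma=0$ where $v'=0$. It remains to show that both inequalities are equalities almost everywhere on $\{v'\ne0\}$. We treat the first, the second being symmetric.

The closed sets
\[
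M_i^\pm=\{z:\pm(a(w)-a(z))(w-z)\ge0\text{ for }|w-z|<1/i\}
\]
cover almost all of $\R$. So for almost every $s$ with $v'(s)\ne0$, the value $v(s)$ is a density point of one of them. If the equality failed, a countable decomposition would give an uncountable set $K$, rationals $k<k'$, one set $M=M_i^\pm$, and $0<\delta<1/(2Gi)$ such that, for $s\in K$ and $0<|t-s|\le\delta$:
\begin{itemize}
\item $(v(t)-v(s))/(t-s)\ge k'$;
\item a characteristic $\gamma_s$ through $i_\gamma(s)$ satisfies the inequality in \eqref{E:quot};
\item there is a point of $M$ strictly between $v(s)+k(t-s)$ and $v(s)+k'(t-s)$.
\end{itemize}
This point separates $u(i_{\gamma_s}(t))$ from $v(t)$, and is closer than $1/i$ to both. If $M=M_i^+$, it follows that $(\dot\gamma_s(t)-\dot\gamma(t))(t-s)\le0$, so $\gamma_s\le\gamma$ on $[s-\delta,s+\delta]$. If $M=M_i^-$, then $\gamma_s\ge\gamma$ there.

Take $s<s'$ in $K$ with $s'-s<\delta$. In either case $\gamma_s$ and $\gamma_{s'}$ meet at some time $t\in[s,s']$. Following $\gamma_s$ and then $\gamma_{s'}$ we find
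\[
v(s')-v(s)\le k(t-s)+k(s'-t)<k'(s'-s),
\]
a contradiction.
\end{proof}

\section{A Broad solution with no Broad source}\label{S:ex}

We prove Theorem \ref{T:ex}. The solution has two families of characteristics that cross on a product of Cantor sets. There the derivative of $u$ is $1$ along the first family and $0$ along the second.

\step{1}{Parameters and flux}
For $n\ge1$ set
\[
n^*=n+\lceil\sqrt n\,\rceil+10,\qquad M(n)=n^*+4,\qquad H_n=2^{-n^2},\qquad\lambda_n=H_{n^*}2^{-n-M(n^*)}.
\]
Note that $\sum_n2^{n-n^*}=3\cdot2^{-10}$. The map $n\mapsto n^*$ is injective and misses infinitely many positive integers.

Let $S\subset[0,1]$ be the symmetric Cantor set whose $2^{n-1}$ gaps of generation $n$ have length $2^{-n^*}$. Then $|S|>0$. Put $\kappa(w)=|S\cap(-\infty,w)|/|S|$. Let $C$ be a symmetric Cantor set of measure zero whose gaps of generation $n$ have length $\lambda_n$, and let $\psi:\R\to[0,1]$ be its Cantor function. On the respective gaps of generation $n$, the values of $\kappa$ and of $\psi$ are the odd multiples of $2^{-n}$ in $(0,1)$.

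Fix a smooth even $\phi$, supported in $[-1,1]$ and strictly decreasing on $[0,1]$, with $\phi(0)=1$. On a gap of $S$ of generation $n$ and centre $z$ set
\[
a(w)=\pm H_n\,\phi\big((w-z)/\eps_n\big),
\]
and let $a=0$ elsewhere. The sign depends only on $n$. We take $\eps_n=2^{-n^*}/12$ for the positive generations and $\eps_n=\lambda_{M(n)}/(80H_n)$ for the negative ones. In both cases $\eps_n\le2^{-n^*}/12$ and $\log(1/\eps_n)=O(n^{3/2})$. So the bumps lie inside the middle thirds of the gaps, and $a\in C^\infty$.

Let $A_n$ be the integral of $|a|$ over one gap of generation $n$. As positive generations we choose an infinite sequence of integers not of the form $m^*$, so large and sparse that consecutive terms $N<N'$ satisfy
\[
N+1<N',\qquad A_N\ge H_{N+1},\qquad A_{N+1}\ge H_{N'}.
\]

\step{2}{Thin points are negligible}
Let $z\in S$, and let $N<N'$ be as above. If $h>H_{N+1}$, then $J_h^-(z)$ contains the interval around $z$ left after removing the first $N-1$ generations of gaps. So $\omega^-(z,h)\ge A_N/2\ge H_{N+1}/2$, and the range $H_{N+1}<h<2H_{N+1}$ contributes at least $1/4$ to $W^-(z)$. Likewise, if $h>H_{N'}$, then $J_h^+(z)$ contains a gap of generation $N+1$. So the range $H_{N'}<h<2H_{N'}$ contributes at least $1/4$ to $W^+(z)$. Thus $W^\pm=\infty$ on $S$. Outside $S$, the function $a$ is monotone at every point except the centres of the gaps. Hence $|\Thin(f)|=0$.

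\step{3}{Auxiliary functions}
Let $n$ be a negative generation and $M=M(n)$. Let $\psi_n^1$ be smooth, vanish near $-\infty$, increase by $2^{1-M}$ across the middle third of each gap of $C$ of generation $M$, and be locally constant elsewhere, with $0\le(\psi_n^1)'\le10\cdot2^{-M}/\lambda_M$. If $n=m^*$, let $\psi_n^2$ be the Lipschitz function vanishing near $-\infty$ with slope $1/H_n$ on the gaps of $C$ of generation $m$ and slope $0$ elsewhere. Otherwise let $\psi_n^2=0$. Then $\psi_n=\psi_n^1+\psi_n^2$ satisfies
\[
|\psi_n-\psi|\le2\cdot2^{-M}=2^{-n^*}/8.
\]

Let $\eta_n:\R\to[0,1]$ be smooth, compactly supported in the gaps of $C$ of generation $M$, and equal to $1$ on their middle thirds, with $|\eta_n'|\le10/\lambda_M$. In each gap of $S$ of generation $n$ choose a smooth $e$, compactly supported in the open middle third, with $\int e=2A_n$ and $0\le e\le10\cdot2^{n^*}A_n$. Let $k$ be the compactly supported primitive of $2|a|-e$ in that gap. Since $|k|\le2A_n\le\lambda_M/20$,
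\begin{equation}\label{E:small}
|\eta_n'(y)\,k(w)|\le\tfrac12,\qquad e(w)\,(\psi_n^1)'(y)\le\tfrac12.
\end{equation}

\step{4}{The solution}
For $w$ in a negative gap of generation $n$ set
\[
T(w,y)=w-(1-\rho(w))\psi(y)-\rho(w)\psi_n(y).
\]
Here $\rho$ equals $1$ on the middle third of the gap and decreases linearly to $0$ at its endpoints. For all other $w$ set $T(w,y)=w-\psi(y)$. Then $T$ is continuous and nonincreasing in $y$, and $T-w$ is $\frac12$-Lipschitz in $w$. So $T(U,y)=t$ defines a continuous $U(t,y)$ which is $2$-Lipschitz in $t$ and nondecreasing in $y$. Set
\[
X(t,y)=y+f(U)+\eta_n(y)k(U),
\]
where the last term is present only when $U$ lies in a negative gap of generation $n$. The function $X$ is continuous and $X-y$ is bounded.

Call a \emph{box} the open set of $(t,y)$ for which $U$ lies in the open middle third of a given negative gap, of generation $n$, and $y$ lies in a given gap of $C$ of generation $M(n)$. The term $\eta_nk$ vanishes outside the boxes and has compact support in each. In a box $U=t+\psi_n(y)$ is smooth, and by \eqref{E:small}
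\begin{equation}\label{E:Xy}
\partial_yX=1+\eta_n'k+(a+\eta_nk')\psi_n'\ge\tfrac12+|a|\psi_n'.
\end{equation}
Outside the boxes, the derivative of $y+f(U)$ in $y$ is the measure $dy+a(U)\,d_yU$. It is at least $dy$ where $a(U)\ge0$. Where $a(U)<0$ it has density $1+a(U)\psi_n'$ with $\psi_n'\in\{0,1/H_n\}$, and this is positive almost everywhere. So $X(t,\cdot)$ is strictly increasing, and $u(t,X(t,y))=U(t,y)$ defines a continuous function on $\R^2$.

We have $\pt U=1$ wherever $a(U)\ne0$. So outside the boxes the lines $y=\mathrm{const}$ give characteristics along which $u$ is $2$-Lipschitz. In a box, the characteristics solve the smooth, compactly supported equation $\dot y=-\eta_nk'/\partial_yX$. Along them $u$ has derivative $1-\eta_nk'\psi_n'/\partial_yX$, which is bounded by $3$ by \eqref{E:small} and \eqref{E:Xy}. Each gap of $C$ carries finitely many boxes. Hence through every point there is a characteristic along which $u$ is $3$-Lipschitz.

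For $f\in C^2$, a continuous function which is $G$-Lipschitz along a family of characteristics with dense union solves \eqref{EE} with $|g|\le G$; see \cite{ABC1} and the statement in \cite[\S2.1]{ABC2}. So $u$ is a solution.

\step{5}{The first family}
Suppose $\hf$ is a Broad source. We use $(w,y)$, with $w=U$, as coordinates on the plane. For $y\in C$, the line $y=\mathrm{const}$ is a characteristic on which $u=t+\psi(y)$ whenever $t+\psi(y)\in S$. Hence
\begin{equation}\label{E:one}
\hf(w,y)=1\qquad\text{for every }y\in C\text{ and almost every }w\in S.
\end{equation}

\step{6}{The second family}
For non-dyadic $\sigma\in(0,1)$, let $y(\sigma)\in C$ be the point where $\psi=1-\sigma$. Let $j$ be the increasing pure jump function on $(0,1)$ with $j(0+)=0$ and with a jump of size $2^{2-m^*}$ at each odd multiple of $2^{-m}$. Then $j<1/2$, and the closure $R$ of its range is null. For almost every $s\in(0,1/2)$ the set $s+R$ contains no dyadic rational. For such $s$ define
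\[
w_s(\sigma)=\kappa^{-1}(s+j(\sigma)).
\]
The closure of the range of $w_s$ is a null subset of $S$.

At an odd multiple of $2^{-m}$, the function $y$ jumps down across a gap of $C$ of generation $m$, and $w_s$ jumps over some gap of $S$ of generation $m^*$. Let $z$ be the centre of the latter gap. Fill the jump with three segments in the $(w,y)$-plane: raise $w$ to $z$, lower $y$ across its gap, and raise $w$ again. These segments meet no box, so $x=y+f(w)$ on them. On the middle one, $dt=-dy/H_{m^*}$ and $dx=dy=a(z)\,dt$. The other two lie on curves of the first family. So on all three, $t$ increases strictly and $dx=a(w)\,dt$.

We obtain a continuous path, monotone in $w$ and in $y$. Off the segments we have $t=w+\sigma-1$ and $a(w)=0$, and $w$ and $y$ range in null sets. Hence $t$ increases strictly along the whole path, and $dx=dy+a(w)\,dw=a(w)\,dt$ as measures. The path is therefore a characteristic.

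Along it $u=w$ is Lipschitz, so its derivative vanishes at almost every time at which $w$ lies in a given null set. Since $\sigma\mapsto t$ expands distances, $\hf(w_s(\sigma),y(\sigma))=0$ for almost every $s$ and almost every $\sigma$. On the other hand $\kappa$ is Lipschitz, so \eqref{E:one} gives $\hf(w_s(\sigma),y(\sigma))=1$ for every non-dyadic $\sigma$ and almost every $s$. This contradicts Fubini's theorem, and proves Theorem \ref{T:ex}. \qed

\section{An auxiliary computation}\label{S:aux}

\begin{proof}[Proof of Lemma \ref{L:kin}]
The second identity is immediate. For the first we integrate between curves, as in \cite{Daf}. Fix $w$ and set $\rho=u-w$ and $b=\int_0^1a(w+r\rho)\,dr$. Then $b$ is continuous and $\pt\rho+\px(b\rho)=g$.

Let $R$ be the region between two ordered solutions of $\dot x=b$ for $s\le t\le s'$, with sections $R_t$. The divergence theorem, justified by mollification, gives $\int_{R_{s'}}\rho-\int_{R_s}\rho=\int_Rg$. Take finitely many components of $R_{s'}\cap\{\rho>0\}$ and issue backward solutions from their endpoints. Taking maxima and minima, we can keep them ordered and inside $R$. Apply the identity to the regions they bound, sum, and exhaust the components. Together with the same argument forward in time, this gives
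\begin{equation}\label{E:plus}
\Big|\int_{R_{s'}}\rho^+-\int_{R_s}\rho^+\Big|\le\int_R|g|.
\end{equation}

Let $\varphi\in C_c^1(\R^2)$. Cut a neighbourhood of its support into slabs $s\le t\le s+h$. Cut each slab into regions $R^i$ by ordered solutions starting from the points $x_i=ih^2$, and set $\varphi_i=\varphi(s,x_i)$. By local uniform continuity of $b$ we have, uniformly as $h\to0$,
\begin{gather*}
\varphi_i=\varphi+O(h)\ \text{ on }R^i,\qquad\varphi_i=\varphi+o(h)\ \text{ on }R^i_s,\\
\varphi_i=\varphi-h(\pt\varphi+b\,\px\varphi)+o(h)\ \text{ on }R^i_{s+h}.
\end{gather*}
Multiply the difference in \eqref{E:plus} by $\varphi_i$, sum over all regions and slabs, and let $h\to0$. We obtain
\[
\Big|\int\rho^+(\pt\varphi+b\,\px\varphi)\Big|\le\int|g|\,|\varphi|.
\]
So $\pt\rho^++\px(b\rho^+)$ is a locally integrable function. It equals $g$ on the open set $\{u>w\}$ and $0$ on $\{u<w\}$. For all but countably many $w$ it therefore equals $g\,\xi(\cdot,w)$. Since $\rho^+=\int_w^\infty\xi$ and $b\rho^+=\int_w^\infty a\xi$, differentiating in $w$ gives the first identity.
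\end{proof}

\section{Lagrangian parameterizations and continuous sources}\label{S:cont}

Let $g_*(P)$ and $g^*(P)$ be the limits, as $r\downarrow0$, of the essential infimum and supremum of $g$ on $B_r(P)$. They are lower and upper semicontinuous respectively, and bounded by $G$. Both equal $g$ if $g$ is continuous. Call a characteristic $\gamma:\R\to\R$ \emph{admissible} if $u\circ i_\gamma$ is Lipschitz and
\[
g_*\circ i_\gamma\le(u\circ i_\gamma)'\le g^*\circ i_\gamma\qquad\text{almost everywhere.}
\]

\begin{proof}[Proof of Theorem \ref{T:comp}(3)]
It is enough to apply Lemma \ref{L:param} to the admissible characteristics. This class is closed under locally uniform limits, by semicontinuity and Fatou's lemma. If $\gamma$ is the maximum or the minimum of two admissible curves $\gamma_1,\gamma_2$, it is a characteristic along which $u$ is Lipschitz. Moreover $(u\circ i_\gamma)'=(u\circ i_{\gamma_j})'$ almost everywhere on $\{\gamma=\gamma_j\}$, so $\gamma$ is admissible. It remains to construct an admissible curve through each point. We use polygonal approximations, as in Nagumo's viability theorem.

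Let $P=(t,x)$ and $0<h<1$, and let $L$ bound $|a|$ on $[u(P)-G-1,u(P)+G+1]$. Choose nonzero $k_1<k_2$ with $k_1\le g\le k_2$ almost everywhere on the ball $B=B_{(L+2)h}(P)$, and within $h$ of the essential infimum and supremum of $g$ there. Set
\[
P_j=\Big(t+h,\ x+\int_0^ha(u(P)+k_jr)\,dr\Big),\qquad j=1,2.
\]
By \eqref{E:straight}, no integral curve of $(1,a(w),k_1)$ lying over $B$ goes from $\{w<u\}$ to $\{w>u\}$. Apply this to the curve starting from $(P,u(P)-\eps)$ and let $\eps\downarrow0$. We get $u(P_1)\ge u(P)+k_1h$. In the same way $u(P_2)\le u(P)+k_2h$. By continuity, some point $P'=(t+h,x')$ of the segment $P_1P_2$ satisfies
\[
k_1h\le u(P')-u(P)\le k_2h,\qquad x'-x=h\,a(u(P))+o(h).
\]
The error is uniform when $u(P)$ ranges in a bounded set.

Iterate this step over a time interval of length one. The piecewise affine interpolations of the positions and of the values of $u$ are equi-Lipschitz. Along a sequence $h\to0$ they converge to $\gamma$ and $u\circ i_\gamma$, where $\gamma$ is a characteristic through $P$. The bounds by $g_*$ and $g^*$ follow from Fatou's lemma. Repeating on successive intervals, and backward in time by reflection, gives an admissible characteristic through $P$.
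\end{proof}

The table shows which properties hold for all solutions under each assumption on $f\in C^1(\R)$.

\begin{center}\small
\begin{tabular}{p{5cm}|c|c|c}
& $f'$ monotone & $|\Thin(f)|=0$ & $|\Thin(f)|>0$\\
& at a.e. point & & \\ \hline
sources compatible when they exist & yes & yes & yes\\ \hline
compatible source for some $\chi$ & yes & yes & yes\\ \hline
compatible source for every $\chi$ & yes & yes & no (\S\ref{S:fail})\\ \hline
Lipschitz on all characteristics & yes & yes & no (\S\ref{S:fail})\\ \hline
a Broad source exists & yes & not always (\S\ref{S:ex}) & no (\S\ref{S:fail})
\end{tabular}
\end{center}

\end{document}
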